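\documentclass[12pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ASp}{\operatorname{ASp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Prof}{\operatorname{Prof}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Finite quotients of knot groups and compact $3$-manifold groups]{Finite quotients of knot groups, Dehn surgeries, and $3$-manifolds with boundary}
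\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which combinations of finite quotients and non-quotients occur for the group of a knot, of a Dehn surgery on a knot, or of a $3$-manifold with given boundary? Sawin and Wood settled the corresponding question for closed oriented $3$-manifolds, by describing the closure of their fundamental groups in a space of profinite groups. We describe the closure for compact oriented $3$-manifolds with any prescribed boundary, and for links in $S^3$, together with their peripheral structure. We also sharpen the closed case: for $k\geq 1$, a group in the closure is a limit of integral surgeries on $k$-component links if and only if its abelianization can be generated by $k$ elements. In particular, every homology sphere has the same quotients, up to any given order, as $+1$ surgery on some knot. The manifolds are produced by surgery and regluing, without the probabilistic method.
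\end{abstract}

\maketitle

\section{Introduction}

This paper is about the patterns of finite quotients that can appear in the fundamental group of a compact $3$-manifold. Single quotients are well understood. For instance, a finite group is a quotient of a knot group exactly when it is normally generated by one element \cite{GA}. Combinations are more delicate: Perko \cite{Perko} showed that a knot group that maps onto $S_3$ must also map onto $S_4$. So, given finite groups $G,H_1,\dots,H_r$, one would like to know whether some manifold of a given kind has $G$, and none of the $H_i$, as a quotient of its fundamental group.

For closed oriented $3$-manifolds, Sawin and Wood \cite[Theorem 1.5]{SW} found a complete set of obstructions, stated in terms of group cohomology. We improve their theorem in two directions. First, we extend it to all compact oriented $3$-manifolds, and to knots and links in $S^3$. Second, we show that in the closed case the required manifolds can be found among surgeries on links with as few components as homology permits.

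For example, let $M$ be a connected sum of at least two Poincar\'e spheres. Then $M$ is not surgery on a knot \cite{GL}. Nevertheless, for every $m$ there is a knot whose $+1$ surgery has exactly the same quotients of order at most $m$ as $M$ (Proposition \ref{surgery-finite}). For an example with boundary, given finitely many non-abelian finite simple groups, we can prescribe independently how many times each of them occurs as a quotient of a knot group (Corollary \ref{simple}).

To state the results we need some notation. Fix a closed oriented surface $S$, possibly empty, with pointed components $S_j$. An \emph{$S$-group} is a group $X$ with homomorphisms $\iota_j\colon\pi_1(S_j)\to X$. An \emph{$S$-manifold} is a compact, connected, oriented $3$-manifold $M$ with an oriented identification $\partial M=S$, a base point, and a path from it to the base point of each $S_j$. Thus $\pi_1(M)$ is an $S$-group.

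A finite group is \emph{level-$m$} if it lies in the smallest class that contains the groups of order at most $m$ and is closed under quotients and fiber products. Write $X^{(m)}$ for the inverse limit of the level-$m$ quotients of $X$. Let $\Prof_S$ be the set of isomorphism classes of profinite $S$-groups with finitely many open subgroups of each index. For these groups $X^{(m)}$ is finite \cite[Lemma 8.8]{SW}. We give $\Prof_S$ the topology in which the sets $\{X'\mid X'^{(m)}\cong X^{(m)}\text{ as $S$-groups}\}$ are basic neighborhoods of $X$. When $S$ is empty, this is the space $\Prof$ of \cite{SW}.

A discrete $S$-group $G$ comes with a map $S\to BG$, whose relative homology and cohomology we denote by $H_*(G,S;-)$ and $H^*(G,S;-)$. An \emph{orientation} of $G$ is a class $\tau\in H_3(G,S;\Z)$ with boundary $[S]$. For a profinite $S$-group $X$, cohomology is the direct limit over the finite quotients, and an orientation is a compatible system of orientations of those quotients. In either case we also write $\tau$ for the evaluation map $H^3(X,S;\QZ)\to\QZ$.

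Our irreducible representations $V$ are over finite prime fields. We put $\kappa=\End_X(V)$, take all dimensions over $\kappa$, and write $h^i=\dim H^i$. We call $V$ \emph{symplectic} if it has an invariant nondegenerate alternating $\kappa$-bilinear form, and we then fix one. In characteristic $2$, let $\ASp(V)\to\Sp_\kappa(V)$ be the affine symplectic group (see Section \ref{ss-lifts}), and let $c_V\in H^3(\ASp(V),\QZ)$ be the $2$-torsion class of Sawin and Wood (see Theorem \ref{parity}). In odd characteristic, put $\ASp(V)=\Sp_\kappa(V)$ and $c_V=0$. Given a lift $\rho\colon X\to\ASp(V)$ of the action, a \emph{cap} is a compact oriented $3$-manifold $P$, possibly empty or disconnected, with $\partial P=S$ and with an extension to $P$ of the map $S\to B\ASp(V)$. The class $\rho_*\tau-[P]$ has no boundary, so it lies in $H_3(\ASp(V),\Z)$.

\begin{theorem}\label{closure}
An $S$-group $X\in\Prof_S$ lies in the closure of
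\[\{\widehat{\pi_1(M)}\mid M\text{ an $S$-manifold}\}\]
if and only if it has an orientation $\tau$ for which every irreducible continuous representation $V$ of $X$ satisfies the following conditions.
\begin{enumerate}
\item $h^0(X,V)-h^1(X,V)+h^1(X,S;V^\vee)-h^0(X,S;V^\vee)=\frac12\chi(S)\dim V$.
\item Every nonzero $\alpha\in H^2(X,V)$ has $\tau(\alpha\cup\beta)\neq0$ for some $\beta\in H^1(X,S;V^\vee)$.
\item If $V$ is symplectic, then for every lift $\rho\colon X\to\ASp(V)$ and every cap $P$,
\begin{multline*}
h^0(P,V)+h^0(S,V)+\dim\ker\bigl(H^1(X,V)\oplus H^1(P,V)\to H^1(S,V)\bigr)\\
\equiv 2\langle c_V,\rho_*\tau-[P]\rangle\pmod 2.
\end{multline*}
\end{enumerate}
\end{theorem}

Given (1), it is enough to test (3) on one lift and one cap, and given (2), a lift always exists (Section \ref{s-properties}). Taking $S$ and $P$ empty recovers \cite[Theorem 1.5]{SW}, and shows that the lifting hypothesis in its fourth condition is automatically satisfied.

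Now let $S$ consist of $k\geq1$ tori, with chosen primitive elements $\mu_j\in\pi_1(S_j)$. Call an $S$-manifold a \emph{link exterior} if Dehn filling along the $\mu_j$ gives $S^3$. Restricting to link exteriors imposes only the obvious extra condition.

\begin{theorem}\label{links}
An $S$-group $X\in\Prof_S$ lies in the closure of
\[\{\widehat{\pi_1(M)}\mid M\text{ a link exterior}\}\]
if and only if it satisfies the criterion of Theorem \ref{closure} and is topologically normally generated by the elements $\iota_j(\mu_j)$.
\end{theorem}

Our last theorem concerns closed manifolds.

\begin{theorem}\label{surgery}
Let $k\geq1$. A group $X\in\Prof$ lies in the closure of
\[\{\widehat{\pi_1(M)}\mid M\text{ an integral surgery on a $k$-component link in }S^3\}\]
if and only if it satisfies the criterion of Theorem \ref{closure} with $S=\emptyset$ and $X^{ab}$ is topologically generated by $k$ elements. If $X$ satisfies that criterion and $X^{ab}=1$, then $X$ is a limit of groups of $+1$ surgeries on knots.
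\end{theorem}

The groups with $G$ as a quotient and with no $H_i$ as a quotient form an open set. Such a set meets a family if and only if it meets the closure of the family. Hence these theorems answer our opening question for each of the three families, in the same sense that \cite{SW} does for closed manifolds. Theorem \ref{main} gives a version involving only finite groups.

\subsection{Earlier work and new ingredients}

Sawin and Wood prove existence by finding the limiting distribution of $\widehat{\pi_1(M)}$ for the random Heegaard splittings of Dunfield and Thurston \cite{DT}, and reading off its support. Pagano and Shusterman \cite{PS} have since shown that a random group with this distribution is almost surely finitely presented. I know of no earlier description of the closure for manifolds with boundary, for links, or for surgeries with a bounded number of components. We take from \cite{SW} the space of groups, the idea of recording the fundamental class, the reduction to minimal extensions, and the parity theorem. We do not use their distribution, and the proofs of our three theorems do not use their existence results.

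For knots and links, the quotients with prescribed peripheral elements were studied by Johnson and Livingston \cite{JL} and by Kurlin and Lines \cite{KL}, and Hartley \cite{Hartley} generalized Perko's theorem. These results produce quotients but do not exclude others. Kuperberg and Samperton control the homomorphisms to one fixed simple group, for homology spheres in \cite{KS1} and for knots, with the meridian in a fixed conjugacy class, in \cite{KS2}. There are many lower bounds for the number of components in a surgery description; see \cite{DLM} and its references. Proposition \ref{surgery-finite} shows that no finite list of quotients and non-quotients can force more components than homology does, once one component is allowed.

Our proof starts with any manifold whose group maps onto $G$ and removes the unwanted extensions of $G$. Extensions with abelian kernel are removed by surgery on knots in the kernel of the map to $G$. Surgery was used to kill the homology of finite covers by Pardon \cite{Pardon} and by Cooper and Long \cite{CL}, and the clasps that we use to adjust equivariant linking go back to Levine \cite{Levine} and to Kojima and Yamasaki \cite{KY}. We show that these moves suffice in every characteristic, and in the presence of boundary. In characteristic $2$ this depends on the automatic lifting to $\ASp(V)$.

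To pass to $S^3$, we replace one handlebody by another with the same Lagrangian modulo $n$. This combines the null moves of Garoufalidis and Rozansky \cite{GR} with the device, familiar from work on knot group quotients such as \cite{JL}, of sliding surgery curves over the link until they lie in the kernel.

Extensions with non-abelian kernel are removed by changing the gluing map of a Heegaard splitting. Dunfield and Thurston \cite[Theorem 7.4]{DT}, building on the stabilization theorem of Livingston \cite{Livingston}, showed that mapping class groups act on simple quotients through alternating groups. Kuperberg and Samperton \cite{KS1} showed that this persists in the Torelli group. To stay inside $S^3$ we may use only mapping classes that extend over a handlebody. We therefore prove a stabilization theorem for the handlebody group (Proposition \ref{transitive}), and follow their route from there, relative to $G$. As in \cite{DT}, we use that a finite $6$-transitive group contains the alternating group, which rests on the classification of finite simple groups \cite{Cameron}.

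\subsection{Outline of the paper}

In Section \ref{s-properties}, we verify conditions (1)--(3) for manifold groups and prove the lifting lemma. In Section \ref{s-main}, we state the existence theorem for finite groups and reduce it to three propositions. These are proved in Sections \ref{s-abelian}, \ref{s-sphere}, and \ref{s-nonabelian}. In Section \ref{s-existence}, we deduce the theorems above and give examples. In Section \ref{s-further}, we list some problems that remain open here.

\subsection{Notation}

{\bf Topology:} All $3$-manifolds are compact and oriented. A homomorphism of $S$-groups $\pi_1(M)\to G$ is induced by a map $M\to BG$ that extends the given map on $S$ and collapses the chosen paths. It therefore gives an orientation of $G$, the image of $[M]$. We use that the oriented bordism group of $BG$ equals $H_i(G,\Z)$ in dimensions $i=2,3$ \cite{CF}.

{\bf Representations:} We put $V^\vee=\Hom(V,\QZ)$, and $\perp$ denotes an annihilator. If $x$ acts trivially on $V$, the value $\alpha(x)\in V$ of a $1$-cocycle depends only on its class $\alpha$.

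{\bf Groups:} A \emph{minimal extension} of $G$ is a surjection $E\to G$ of finite groups whose kernel is a minimal normal subgroup of $E$. The kernel is either an irreducible representation of $G$ or a non-abelian perfect group. Every non-injective surjection from a finite group onto $G$ factors through a surjection onto a minimal extension.

{\bf Levels:} A level-$m$ group has exponent dividing $m!$, and its chief factors have order at most $m$, since both properties pass to quotients and fiber products.

\section{Properties of the fundamental groups of compact $3$-manifolds}\label{s-properties}

We begin with the necessity of the three conditions. The parity condition comes from the following result.

\begin{theorem}[{\cite[Lemma 2.10 and Corollary 2.14]{SW}}]\label{parity}
Let $V$ be a symplectic vector space over a finite field. There is a $2$-torsion class $c_V\in H^3(\ASp(V),\QZ)$, zero in odd characteristic, such that every closed oriented $3$-manifold $Y$ with a map to $B\ASp(V)$ satisfies
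\[h^0(Y,V)+h^1(Y,V)\equiv2\langle c_V,[Y]\rangle\pmod2.\]
\end{theorem}

\begin{prop}\label{necessary}
If $M$ is an $S$-manifold, then $\pi_1(M)$, oriented by $[M]$, satisfies (1), (2), and (3) for every irreducible representation $V$.
\end{prop}

\begin{proof}
The map $H^i(\pi_1(M),V)\to H^i(M,V)$ is bijective for $i\leq1$ and injective for $i=2$. By the five lemma, the groups relative to $S$ also agree for $i\leq1$. Poincar\'e--Lefschetz duality pairs $H^i(M,V)$ perfectly with $H^{3-i}(M,S;V^\vee)$. This gives (2), and shows that the left side of (1) is $\chi(M)\dim V=\frac12\chi(S)\dim V$.

For (3), let $Y=M\cup_S-P$, whose class is $\rho_*[M]-[P]$. A symplectic irreducible representation is nontrivial, so $H^0(M,V)=0$. The Mayer--Vietoris sequence with coefficients in $V$ is then
\[0\to H^0(Y)\to H^0(P)\to H^0(S)\to H^1(Y)\to H^1(M)\oplus H^1(P)\to H^1(S).\]
So the left side of (3) is congruent to $h^0(Y,V)+h^1(Y,V)$, and we apply Theorem \ref{parity} to the components of $Y$.
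\end{proof}

The next lemma is standard, and translates between lifts and cohomology (compare \cite[Section 5]{SW}).

\begin{lemma}\label{lifts}
Let $f\colon X\to G$ be a surjection of oriented $S$-groups, with $G$ finite, and let $V$ be an irreducible representation of $G$.
\begin{enumerate}[(a)]
\item The map $H^1(G,V)\to H^1(X,V)$ is injective, and its cokernel embeds in $\Hom_G((\ker f)^{ab},V)$. It is bijective if and only if $f$ has no surjective lift to $V\rtimes G$.
\item For nonzero $\alpha\in H^2(G,V)$, the map $f$ has a surjective lift to the extension with class $\alpha$ if and only if $f^*\alpha=0$.
\item Suppose that the map in (a) is bijective for $V$ and $V^\vee$. Then (1) holds for $G$ if and only if it holds for $X$. The same is true of (2) for a class $\alpha\in H^2(G,V)$ with $f^*\alpha\neq0$, and of (3) for a lift $\rho$ defined on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
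The first sentence of (a) is inflation--restriction. Lifts to $V\rtimes G$ are cocycles, and by irreducibility a lift is surjective exactly when the cocycle is nonzero on $\ker f$. In (b), a lift exists exactly when $f^*\alpha=0$, and the image of a non-surjective lift would split the extension. In (c), the five lemma shows that the relative groups of $G$ and $X$ agree in degrees $0$ and $1$, so the conditions involve the same groups and pairings.
\end{proof}

\subsection{Models}

Let $(G,\tau)$ be a finite oriented $S$-group. A \emph{model} is an $S$-manifold $M$ with a surjection of $S$-groups $f\colon\pi_1(M)\to G$ such that $f_*[M]=\tau$.

\begin{lemma}\label{models}
Models exist. If $B$ is a handlebody in the interior of a model, missing the base point and the chosen paths, and $f$ is trivial on $\pi_1(B)$, then replacing $B$ by any handlebody with the same boundary gives another model.
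\end{lemma}

\begin{proof}
Since $\partial\tau=[S]$, the surface $S$ bounds a $3$-manifold over $BG$. The class of this manifold differs from $\tau$ by an element of $H_3(G,\Z)$, which we correct by adding a closed manifold. Take the connected sum of all the components and of copies of $S^1\times S^2$ mapping to generators of $G$. The map on $\pi_1$ is now onto, so we can choose paths to the $S_j$ that become null-homotopic loops in $BG$.

For the second claim, take the map to $BG$ to be constant on $B$, and extend it by the same constant. This does not change the image of the fundamental class. The new homomorphism is onto because $\pi_1(M\setminus B)\to\pi_1(M)$ is.
\end{proof}

The \emph{excess} of a model at an irreducible representation $V$ of $G$ is
\[e_V(M)=h^1(M,V)-h^1(G,V)\geq0.\]
Let $I_V$ be the image of $H^1(G,V)$ in $H^1(S,V)$.

\begin{lemma}\label{excess}
Suppose that $G$ satisfies (1) for $V$ and $V^\vee$, and let $M$ be any model. Then $e_V(M)=e_{V^\vee}(M)$, and $I_V^\perp=I_{V^\vee}$ for the cup product pairing on $S$. If $V$ is symplectic, then for any lift $\rho\colon G\to\ASp(V)$ and any cap, the congruence in (3) holds for $G$ if and only if $e_V(M)$ is even.
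\end{lemma}

\begin{proof}
Let $I_V(M)\supseteq I_V$ be the image of $H^1(M,V)$ in $H^1(S,V)$, and put $e'_V=h^1(M,S;V)-h^1(G,S;V)$. The degree $0$ groups for $M$ and $G$ agree, so the exact sequences of the two pairs give
\[e'_V=e_V-\dim\bigl(I_V(M)/I_V\bigr).\]
Subtracting (1) for $G$ from (1) for $\pi_1(M)$ gives $e_V=e'_{V^\vee}$. Hence
\[e_V=e'_{V^\vee}\leq e_{V^\vee}=e'_V\leq e_V,\]
and equality holds throughout. In particular $I_V(M)=I_V$ and $I_{V^\vee}(M)=I_{V^\vee}$. By Poincar\'e--Lefschetz duality, each of these is the annihilator of the other.

The congruence in (3) holds for $\pi_1(M)$, and has the same right side as the one for $G$. Since $I_V(M)=I_V$, the two maps to $H^1(S,V)$ in (3) have the same image. So the left sides differ by $e_V(M)$.
\end{proof}

Thus, given (1), the validity of (3) does not depend on the lift or the cap. For a profinite group the same follows from Lemma \ref{lifts}(c), applied to a large finite quotient.

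\subsection{Lifting to the affine symplectic group}\label{ss-lifts}

Let $V$ be symplectic of characteristic $2$. There is a Heisenberg group $\mathcal H$, a central extension of $V$ by $\Z/4$, and $\ASp(V)$ is the group of its automorphisms that are trivial on $\Z/4$ and $\kappa$-linear on $V$. There is an exact sequence
\[1\to V^\vee\to\ASp(V)\to\Sp_\kappa(V)\to1,\]
in which $\xi\in V^\vee=\Hom(V,\Z/4)$ multiplies each element lying over $v$ by $\xi(v)$ (see \cite{GH} and \cite[Section 1]{SW}). If $G$ acts symplectically on $V$, let $o_V\in H^2(G,V^\vee)$ be the pullback of the class of this extension. The action lifts to $\ASp(V)$ exactly when $o_V=0$.

\begin{lemma}\label{heisenberg}
For every discrete $S$-group $G$ acting symplectically on $V$ and every $\beta\in H^1(G,S;V)$, we have $o_V\cup\beta=0$ in $H^3(G,S;\QZ)$.
\end{lemma}

\begin{proof}
Let $\Gamma=V\rtimes G$, and let $u\colon\Gamma\to V$ be the cocycle given by the first coordinate. For $x\in\Gamma$, choose $\tilde x\in\ASp(V)$ lifting its action on $V$ and depending only on its image in $G$. Then $\tilde x\tilde y=o(x,y)\widetilde{xy}$ for a cocycle $o$ representing $o_V$. Choose a set-theoretic section $\sigma\colon V\to\mathcal H$ with $\sigma(0)=1$, and define $q(x,y)\in\Z/4$ by
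\[\sigma(u(x))\cdot\tilde x\sigma(u(y))=q(x,y)\,\sigma(u(xy)).\]
Evaluating $\sigma(u(x))\cdot\tilde x\sigma(u(y))\cdot\tilde x\tilde y\sigma(u(z))$ with its two bracketings gives, in additive notation,
\[q(x,y)+q(xy,z)+o(x,y)\bigl(xy\,u(z)\bigr)=q(y,z)+q(x,yz).\]
That is, $o\cup u=\delta q$. Both $u$ and $q$ vanish on the subgroup $G$, so $o_V\cup u=0$ in $H^3(B\Gamma,BG;\Z/4)$.

The fibration $B\Gamma\to BG$, with its section, represents degree $1$ cohomology with coefficients in $V$. So $\beta$ is the pullback of $u\in H^1(B\Gamma,BG;V)$ under a map of pairs $(BG,S)\to(B\Gamma,BG)$ over $BG$. Pulling back the relation proves the lemma.
\end{proof}

With Proposition \ref{necessary}, this shows that every irreducible symplectic representation of the group of a compact oriented $3$-manifold lifts to $\ASp(V)$.

\section{The main theorem on existence}\label{s-main}

\subsection{Setup}

Fix a finite oriented $S$-group $(G,\tau)$ and the following data.
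\begin{itemize}
\item A finite set $\cV$ of isomorphism classes of irreducible representations of $G$, closed under duality.
\item A $\kappa$-subspace $W_V\subseteq H^2(G,V)$ for each $V\in\cV$, such that $o_V\in W_{V^\vee}$ whenever $V$ is symplectic of characteristic $2$.
\item Finitely many minimal extensions $E_i\to G$ with non-abelian kernels $N_i$, no two isomorphic over $G$.
\end{itemize}
The \emph{forbidden} extensions of $G$ are the $E_i$, and the extensions by $V\in\cV$ with class in $W_V$.

\begin{theorem}\label{main}
There is a model $(M,f)$ for which $f$ has no surjective lift to a forbidden extension if and only if, for every $V\in\cV$, the group $G$ satisfies (1), (3), and (2) for the classes $\alpha\in W_V$.

Suppose in addition that $S$ consists of $k\geq1$ tori, that the $\iota_j(\mu_j)$ normally generate $G$, and that $\cV$ contains the trivial representation $\F_p$ whenever it has a member of characteristic $p$. If such a model exists, then it can be taken to be a link exterior.
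\end{theorem}

\begin{remark}
For $S=\emptyset$ this is a case of \cite[Theorem 8.3]{SW}, which does not need our assumptions on $\cV$ and the $W_V$. Those assumptions cost nothing in the proofs of Theorems \ref{closure}--\ref{surgery}.
\end{remark}

\subsection{Proof of Theorem \ref{main} from three constructions}

For $n\geq1$ and a space $M$ with a surjection $f\colon\pi_1(M)\to G$, put
\[Q_n(M)=\pi_1(M)/[R,R]R^n,\qquad\text{where }R=\ker f.\]
Two models are \emph{$n$-equivalent} if their groups $Q_n$ are isomorphic as $S$-groups over $G$. A lift of $f$ to an extension with abelian kernel of exponent dividing $n$ factors through $Q_n(M)$. So $n$-equivalent models have the same lifts to such extensions.

The first construction removes the excess.

\begin{prop}\label{abelian}
Suppose that $G$ satisfies (1) and (3) for every $V\in\cV$, and that its action on every symplectic $V\in\cV$ lifts to $\ASp(V)$. Then some model $M$ has $e_V(M)=0$ for all $V\in\cV$.
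\end{prop}

The second moves a link into $S^3$.

\begin{prop}\label{sphere}
Suppose that $S$ consists of $k\geq 1$ tori and that the $\iota_j(\mu_j)$ normally generate $G$. Let $M$ be a model whose Dehn filling $Y$ along the $\mu_j$ has $H_1(Y,\Z/n)=0$. Then $M$ is $n$-equivalent to a model that is a link exterior.
\end{prop}

The third removes the non-abelian extensions without undoing the first two.

\begin{prop}\label{nonabelian}
For every $n\geq1$, every model $M$ is $n$-equivalent to a model $(M',f')$ for which $f'$ has no surjective lift to any $E_i$. If $M$ is a link exterior, then $M'$ can be taken to be one.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The ``only if'' direction follows from Proposition \ref{necessary} and Lemma \ref{lifts}.

Conversely, assume the conditions. If $V\in\cV$ is symplectic of characteristic $2$, then Lemma \ref{heisenberg} and condition (2) for $W_{V^\vee}$ give $o_V=0$. So Proposition \ref{abelian} provides a model $(M,f)$ with $e_V(M)=0$ for all $V\in\cV$. For nonzero $\alpha\in W_V$, choose $\beta$ as in (2). Then $\langle f^*\alpha\cup f^*\beta,[M]\rangle=\tau(\alpha\cup\beta)\neq0$, so $f^*\alpha\neq0$. By Lemma \ref{lifts}, $f$ has no surjective lift to a forbidden extension with abelian kernel. Let $n$ be the product of the distinct characteristics occurring in $\cV$. Proposition \ref{nonabelian} gives the required model.

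Under the additional hypotheses, $H^1(M,\F_p)=H^1(G,\F_p)$ for each $p\mid n$, and no nonzero class in this group vanishes on all the $\mu_j$. So the filling $Y$ has $H_1(Y,\Z/n)=0$, and we can apply Proposition \ref{sphere} before Proposition \ref{nonabelian}.
\end{proof}

\section{Removing abelian extensions}\label{s-abelian}

In this section we prove Proposition \ref{abelian}, and we assume its hypotheses. We will show that one surgery can lower all the nonzero excesses at once.

Let $(M,f)$ be a model. Let $\gamma$ be an oriented knot in its interior, joined by a path to the base point, with $f(\gamma)=1$. Let $Z$ be the exterior of $\gamma$, and let $T$ be its new boundary torus, with meridian $\mu$ and a longitude $\lambda$. Then $f$ is trivial on $\pi_1(T)$, and
\[H^1(M,V)=\{\alpha\in H^1(Z,V)\mid\alpha(\mu)=0\}.\]
We first show that the surgery coefficient can in effect be taken in the group ring. Let $a\mapsto\bar a$ be the involution of $\Z[G]$ that inverts the elements of $G$.

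\begin{lemma}\label{shear}
Let $s=t+a+\bar a$, with $t\in\Z$ and $a\in\Z[G]$. There is a model $M_s$ such that, for every $V\in\cV$,
\[H^1(M_s,V)\cong\{\alpha\in H^1(Z,V)\mid\alpha(\lambda)+s\alpha(\mu)=0\}.\]
\end{lemma}

\begin{proof}
Fix $g\in G$. Join two meridian disks of $\gamma$ by a band in $Z$, to obtain an embedded disk $D$ that meets $\gamma$ twice with the same sign. Trivialize the $G$-cover along $T$. Since $\pi_1(Z)\to G$ is onto, we can choose the band so that transport along $D$, from the second intersection point to the first, is $g$.

Let $Z_0$ be the exterior of $c=\partial D$ in $Z$. Let $\mu_c$ be the meridian of $c$, and $\lambda_c$ the longitude given by $D$. The cover is trivial on the pair of pants $D\cap Z_0$, where we use the trivialization at the first intersection point. The relation among the three boundary curves gives
\[\alpha(\lambda_c)=(1+g)\alpha(\mu)\qquad\text{for all }\alpha\in H^1(Z_0,V).\]
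For $v\in V$, let $\delta_v\in H^1(Z_0,V)$ be dual to $D\cap Z_0$ with coefficient $v$. Counting intersections, with suitable orientations,
\[\delta_v(\mu)=0,\qquad\delta_v(\mu_c)=v,\qquad\delta_v(\lambda)=(1+g^{-1})v.\]
Since $H^1(Z,V)$ consists of the classes on $Z_0$ that vanish on $\mu_c$, every class on $Z_0$ is uniquely $\alpha+\delta_v$ with $\alpha\in H^1(Z,V)$.

For $\varepsilon=\pm1$, let $Z'$ be the filling of $Z_0$ along $\mu_c-\varepsilon\lambda_c$. The class $\alpha+\delta_v$ extends to $Z'$ exactly when $v=\varepsilon(1+g)\alpha(\mu)$. We obtain an isomorphism $H^1(Z,V)\to H^1(Z',V)$ that preserves the value on $\mu$ and adds
\[\varepsilon(1+g^{-1})(1+g)\alpha(\mu)=\varepsilon(2+g+g^{-1})\alpha(\mu)\]
to the value on $\lambda$. Repeating this for the terms of $a$, we add $(t'+a+\bar a)\alpha(\mu)$ for some $t'\in\Z$. Finally, fill $T$ along $\lambda+(t-t')\mu$. The result is a model by Lemma \ref{models}.
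\end{proof}

For $V\in\cV$, define $\kappa$-subspaces
\begin{align*}
L_V&=\{(\alpha(\mu),\alpha(\lambda))\mid\alpha\in H^1(Z,V)\}\subseteq V\oplus V=H^1(T,V),\\
A_V&=\{y\mid(0,y)\in L_V\}=\{\alpha(\gamma)\mid\alpha\in H^1(M,V)\}\subseteq V.
\end{align*}
The cup product on $T$ pairs $(x,y)\in V\oplus V$ with $(x',y')\in V^\vee\oplus V^\vee$ to give $y'(x)-x'(y)$.

\begin{lemma}\label{lagrangian}
We have $L_V^\perp=L_{V^\vee}$. There is a linear map $\ell_V\colon A_{V^\vee}^\perp\to V/A_V$ such that $L_V$ consists of the pairs $(x,y)$ with $x\in A_{V^\vee}^\perp$ and $y\equiv\ell_Vx \pmod{A_V}$. For $s$ as in Lemma \ref{shear},
\begin{equation}\label{drop}
e_V(M_s)=e_V(M)-\dim A_V+\dim\ker\bigl(\ell_V+s\colon A_{V^\vee}^\perp\to V/A_V\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_V$ be the image of $H^1(Z,V)$ in $H^1(S,V)\oplus H^1(T,V)$. By duality, $\Lambda_V^\perp=\Lambda_{V^\vee}$. Classes from $G$ vanish on $T$, so $\Lambda_V\supseteq I_V\oplus0$, and likewise for $V^\vee$. Taking annihilators and using Lemma \ref{excess}, we get $\Lambda_V\subseteq I_V\oplus H^1(T,V)$. Hence $\Lambda_V=I_V\oplus L_V$, and so $L_V^\perp=L_{V^\vee}$.

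In particular, $(0,y')\in L_{V^\vee}$ exactly when $y'$ kills the first projection of $L_V$. So that projection is $A_{V^\vee}^\perp$, which gives the description of $L_V$.

Both $H^1(M,V)$ and the subspace in Lemma \ref{shear} contain the kernel of $H^1(Z,V)\to L_V$. Their images in $L_V$ are $0\oplus A_V$ and $\{(x,-sx)\mid x\in\ker(\ell_V+s)\}$. This proves \eqref{drop}.
\end{proof}

\begin{lemma}\label{knot}
We can choose $\gamma$ so that $\dim A_V=\min(e_V(M),\dim V)$ for all $V\in\cV$.
\end{lemma}

\begin{proof}
Let $\bar H_V=H^1(M,V)/H^1(G,V)$. Evaluation gives a map of $G$-modules
\[(\ker f)^{ab}\to\prod_{V\in\cV}\Hom_\kappa(\bar H_V,V).\]
The target is semisimple, and its $G$-homomorphisms to $V$ are the evaluations at elements of $\bar H_V$. By Lemma \ref{lifts}(a), no nonzero one kills the image. So the map is onto. Let $\gamma$ represent an element whose components all have maximal rank.
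\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Take any model $M$, and choose $\gamma$ as in Lemma \ref{knot}. By Lemma \ref{excess}, we have $\dim A_V=\dim A_{V^\vee}$, and this number is even when $V$ is symplectic. (A cap exists, since any model is one.) We will find $s=t+a+\bar a$ such that $\ell_V+s$ is bijective for one member $V$ of each set $\{V,V^\vee\}\subseteq\cV$. Then \eqref{drop} and Lemma \ref{excess} give
\[e_V(M_s)=\max(e_V(M)-\dim V,0)\qquad\text{for all }V\in\cV,\]
and the proposition follows by repeating the construction.

If the trivial representation $\F_2$ lies in $\cV$, then $a+\bar a$ acts on it as zero, and the domain of $\ell_{\F_2}$ has dimension at most $1$. Choose $t$ so that $\ell_{\F_2}+t$ is bijective. Otherwise take $t=0$. By the density theorem, $\Z[G]\to\prod_{V\in\cV}\End_\kappa(V)$ is onto, so we may prescribe the action of $a$ on each remaining representation separately.

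Suppose that $V\not\cong V^\vee$. Let $a$ act as zero on $V^\vee$, so that $\bar a$ acts as zero on $V$. The action of $a$ on $V$ is arbitrary, and $\dim A_{V^\vee}^\perp=\dim V/A_V$. So we can make $\ell_V+s$ bijective.

Suppose that $V\cong V^\vee$ and $V\neq\F_2$. By Schur's lemma, $V$ has an invariant nondegenerate form $\omega$, linear in the first variable, that is Hermitian for a nontrivial involution of $\kappa$, or symmetric in odd characteristic, or alternating. (In characteristic $2$ a symmetric invariant form is alternating. Indeed $v\mapsto\omega(v,v)$ is additive and kills the elements $gv-v$, which generate $V$.) Write $\omega(x,x')=\epsilon\,\omega(x',x)^*$, where $\epsilon=\pm1$ and $*$ is the involution or the identity. Identify $V^\vee$ with $V$ using the trace of $\omega$.

Since $L_V$ is a $\kappa$-subspace and is its own annihilator, we have $\omega(x,y')=\omega(y,x')$ for all $(x,y),(x',y')\in L_V$. Therefore the form
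\[b(x,x')=\omega\bigl((\ell_V+s)x,x'\bigr)\qquad\text{on }A_V^\perp\]
satisfies $b(x,x')=\epsilon\,b(x',x)^*$. It is nondegenerate exactly when $\ell_V+s$ is bijective. The contribution of $a$ to $b$ is
\[\omega(ax,x')+\epsilon\,\omega(ax',x)^*,\]
and $\omega(ax,x')$ can be any sesquilinear form on $A_V^\perp$. Thus, in a basis of $A_V^\perp$, the entries of $b$ above the diagonal can be chosen freely.

In the Hermitian and odd symmetric cases, $z\mapsto z+z^*$ maps onto the fixed field of $*$. So we can also adjust the diagonal, and make $b$ the identity matrix. In the alternating case, $\dim A_V^\perp$ is even. We make $b$ block diagonal, with blocks $\left(\begin{smallmatrix}d&z\\-z&d'\end{smallmatrix}\right)$ in which $z$ is ours to choose. The determinant $dd'+z^2$ is nonzero for at least one of $z=0$ and $z=1$.
\end{proof}

\section{Handlebodies in the $3$-sphere}\label{s-sphere}

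We next prove a lemma that changes an ambient manifold into $S^3$. We use it twice: for Proposition \ref{sphere}, and to find the orbits of the handlebody group.

\subsection{Proof of Proposition \ref{sphere}}

\begin{lemma}\label{move}
Let $Y$ be a closed connected $3$-manifold with $H_1(Y,\Z/n)=0$, where $n=1$ is allowed. Let $J\subset Y$ be a disjoint union of handlebodies, with exterior $Z$. Let $f\colon\pi_1(Z)\to G$ be a surjection such that the images of the meridians of $J$ normally generate $G$. Then there are a handlebody $B$ in the interior of $Z$ and a handlebody $B^*$ with the same boundary such that:
\begin{enumerate}[(a)]
\item $f$ is trivial on $\pi_1(B)$;
\item replacing $B$ by $B^*$ turns $Y$ into $S^3$;
\item the maps from $H_1(\partial B,\Z/n)$ to $H_1(B,\Z/n)$ and to $H_1(B^*,\Z/n)$ have the same kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Heegaard splitting $Y=B\cup B'$. After an isotopy, $B$ is a thin neighborhood of a wedge of circles in $Z$. Push a finger of one circle along a path in $Z$, and then across a meridian disk of $J$. This is an isotopy of the wedge in $Y$. It multiplies the class of that circle in $\pi_1(Z)$ by any chosen conjugate of a meridian or of its inverse, and leaves the other circles alone. After finitely many such moves, (a) holds.

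Choose a complete system of meridians $a_i$ of $B'$, and geometrically dual curves $b_i$ on $\partial B$. The handlebody with meridians $b_i$ forms $S^3$ with $B'$. Since $H_1(Y,\Z/n)=0$, the kernel of $H_1(\partial B,\Z/n)\to H_1(B,\Z/n)$ is a Lagrangian complementary to the span of the $a_i$. So it has a basis $b_i+\sum_js_{ij}a_j$, for some symmetric integer matrix $(s_{ij})$.

Dehn twists about the $a_i$, and about band sums of two of them, extend over $B'$. Some product $\psi$ of these twists and their inverses acts on homology by $b_i\mapsto b_i+\sum_js_{ij}a_j$. The handlebody $B^*$ with meridians $\psi(b_i)$ satisfies (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Apply Lemma \ref{move} with $J$ the filling solid tori, keeping $B$ away from the base point and the chosen paths. By Lemma \ref{models}, $M^*=(M\setminus B)\cup B^*$ is a model, and it is a link exterior by (b). By (a), the map $\pi_1(\partial B)\to Q_n(M\setminus B)$ factors through $H_1(\partial B,\Z/n)$. The groups $Q_n(M)$ and $Q_n(M^*)$ are the quotients of $Q_n(M\setminus B)$ by the normal closures of the images of the two kernels in (c). So they are equal.
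\end{proof}

\subsection{Orbits of the handlebody group}

Let $J$ be an oriented handlebody with a base point on its boundary, and put $K_J=\ker(\pi_1(\partial J)\to\pi_1(J))$. Let $\Mod(J)$ be the group of pointed, orientation-preserving mapping classes of $\partial J$ that extend over $J$. For a finite group $H$, call $h\colon\pi_1(\partial J)\to H$ \emph{admissible} if $h(K_J)=H$ and $h_*[\partial J]=0$ in $H_2(H,\Z)$.

\begin{prop}\label{transitive}
If the genus of $J$ is sufficiently large in terms of $H$, then $\Mod(J)$ acts transitively on the admissible homomorphisms to $H$.
\end{prop}

\begin{proof}
Let $\mathcal O_g$ be the finite set of admissible pairs $(J,h)$ of genus $g$, up to pointed orientation-preserving homeomorphism. We will define maps $\mathcal O_g\to\mathcal O_{g+1}$, show that they are onto for large $g$, and show that any two elements eventually have the same image. It follows that $|\mathcal O_g|\leq1$ for large $g$.

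\emph{Stabilization.} Attach a $1$-handle $\eta$ to $J$, away from the base point. Extend $h$ to $\pi_1(\partial J\cup\eta)=\pi_1(\partial J)*\langle t\rangle$ by choosing any value for $h(t)$, and restrict to $\partial(J\cup\eta)$. The result is admissible. Dragging one foot of $\eta$ around a loop in $\partial J$ gives a homeomorphism of $J\cup\eta$ that fixes $\pi_1(\partial J)$ and multiplies $t$ by that loop. As $h$ is onto, the resulting element of $\mathcal O_{g+1}$ does not depend on $h(t)$. It does not depend on the position of the feet either, since any two positions are isotopic. We call it the stabilization of $(J,h)$.

\emph{Every pair of genus $g\geq|H|(|H|^2+1)$ is a stabilization.} View $J$ as a boundary connected sum of $g$ solid tori, with standard generators $a_i,b_i$ of $\pi_1(\partial J)$, the $a_i$ being meridians. Choose a set $I$ of at most $|H|^2$ indices on which the pair $(h(a_i),h(b_i))$ takes all of its values. Some run of $|H|$ consecutive indices avoids $I$. Comparing partial products, we find $j\leq j'$ in this run with $h(a_ja_{j+1}\cdots a_{j'})=1$.

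This product is freely homotopic to the boundary of a band sum of the corresponding meridian disks. That disk is nonseparating, and misses the base point and the loops $a_i,b_i$ for $i\in I$. Cutting along it gives a pair of genus $g-1$ with the same class in $H_2(H,\Z)$. The new pair is admissible, because the $h(a_i),h(b_i)$ with $i\in I$ generate $H$ and the $h(a_i)$ with $i\in I$ normally generate it. Its stabilization is $(J,h)$.

\emph{Any two pairs have a common stabilization.} Since $h_*[\partial J]=0$, the map $h$ extends over a connected $3$-manifold $Z$ with boundary $-\partial J$. By Lemma \ref{move} with $n=1$, we may assume that $J\cup Z=S^3$. Take a handle decomposition of $Z$ without $3$-handles, and transfer its $2$-handles to $J$, where they become $1$-handles. This stabilizes $(J,h)$ and leaves a handlebody $U$ in place of $Z$. So we may assume that $S^3=J\cup U$ is a Heegaard splitting, and that $h$ factors through a surjection $\pi_1(U)\to H$.

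The Heegaard splitting of $S^3$ of each genus is unique \cite{Waldhausen}. Moreover, its pointed orientation-preserving homeomorphisms induce every automorphism of $\pi_1(U)$. To recall why, view $U$ as a regular neighborhood of a planar wedge of circles. Permuting the circles, reversing one, or sliding one over its neighbor gives another spine of $U$ whose circles bound disks meeting only at the vertex. Any two such wedges, with ordered oriented circles, are related by an orientation-preserving homeomorphism of $S^3$. By uniqueness of regular neighborhoods it may be taken to preserve $U$. This realizes Nielsen's generators up to inner automorphisms, and the inner automorphisms come from pushing the base point around $\partial U$.

Thus the class of $(J,h)$ depends only on the Nielsen equivalence class of the generating tuple $\mathbf x$ of $H$ given by a basis of $\pi_1(U)$. Stabilization appends a $1$ to $\mathbf x$. For any two generating tuples $\mathbf x$ and $\mathbf y$, the tuples $(\mathbf x,\mathbf 1)$, $(\mathbf x,\mathbf y)$, and $(\mathbf 1,\mathbf y)$ are Nielsen equivalent. This completes the proof.
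\end{proof}

\section{Removing non-abelian extensions}\label{s-nonabelian}

In this section we prove Proposition \ref{nonabelian}. On a Heegaard surface of large genus, only a small proportion of the lifts to $E_i$ extend over either side. We will reglue so that none extends over both.

\subsection{Regluing}

Take a Heegaard splitting $M=C\cup_\Sigma U$ of genus $g$. Here $U$ is a handlebody, and $C$ is obtained by attaching $1$-handles to a collar of $S$, or to a ball if $S$ is empty. We may assume that the base point lies in $\Sigma$ and that the chosen paths lie in $C$. Choose a handlebody $J$ with boundary $\Sigma$ such that $J\cup U\cong S^3$. If $M$ is a link exterior, take $J$ to be the union of $C$ and the filling solid tori.

We will stabilize the splittings of $M$ and of $S^3$ together until $g$ is large. Implied constants do not depend on $g$.

Put $\Pi=\pi_1(\Sigma)$, and let $K_C,K_U,K_J$ be the kernels of its surjections onto $\pi_1(C),\pi_1(U),\pi_1(J)$. Since $S^3$ is simply connected, $K_JK_U=\Pi$. Regard $f$ as a map on $\Pi$, with kernel $R$. For $\phi\in\Mod(J)$ with $f\phi=f$, let $U_\phi$ be the handlebody whose meridians are the images under $\phi$ of those of $U$, and put $M_\phi=C\cup U_\phi$. The map $f$ extends over $U_\phi$. Let $\theta(\phi)\in H_3(G,\Z)$ be the class of $U_\phi\cup-U$.

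\begin{lemma}\label{reglue}
The map $\theta$ is a homomorphism on the stabilizer of $f$ in $\Mod(J)$. If $\theta(\phi)=0$ and $\phi$ acts trivially on $\Pi/[R,R]R^n$, then $M_\phi$ is a model $n$-equivalent to $M$. It is a link exterior if $M$ is.
\end{lemma}

\begin{proof}
The class $\theta(\phi\psi)$ is the sum of the classes of $U_{\phi\psi}\cup-U_\phi$ and $U_\phi\cup-U$. The map $\phi$ identifies the first of these manifolds with $U_\psi\cup-U$, compatibly with $f$. So $\theta$ is a homomorphism (compare \cite[Section 3]{SW}). The class of $M_\phi$ is $\tau+\theta(\phi)$. The group $Q_n(M_\phi)$ is the quotient of $\Pi/[R,R]R^n$ by the images of $K_C$ and $\phi(K_U)$, which proves the $n$-equivalence. Finally, $\phi$ extends over $J$, so $J\cup U_\phi\cong J\cup U\cong S^3$.
\end{proof}

\subsection{The sets of lifts}

Let $E\to G$ be a surjection of finite groups with perfect kernel $N$. A lift $h\colon\Pi\to E$ of $f$ gives a map of pairs $(U,\Sigma)\to(BG,BE)$, where we replace $BG$ by the mapping cylinder. The image of the fundamental class is an element
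\[c(h)\in H_3(BG,BE;\Z)\cong H_2(N,\Z)_G.\]
The isomorphism is natural in $E$. It comes from the relative Serre spectral sequence, with terms $H_a(G,\widetilde H_{b-1}(N,\Z))$, which vanish for $b\leq2$. We need three properties of $c$.
\begin{enumerate}[(i)]
\item If $c(h)=0$, then $h_*[\Sigma]=0$ in $H_2(E,\Z)$, because this class is the boundary of $c(h)$. If $h$ factors through $\pi_1(U)$, then $c(h)=0$.
\item For a lift to a fiber product over $G$ of such extensions, $c$ vanishes if it vanishes on each component. Indeed, $H_2$ of a product of perfect groups is the direct sum of their groups $H_2$.
\item If $f\phi=f$, then $c(h\phi)-c(h)$ is the image of $\theta(\phi)$ in $H_3(BG,BE;\Z)$, and so does not depend on $h$. Indeed, $c(h\phi)$ is the class obtained from $h$ by using $U_\phi$ in place of $U$.
\end{enumerate}

Let $\Omega_i$ be the set of kernels of those lifts $h\colon\Pi\to E_i$ of $f$ that have $h(K_J)=E_i$ and $c(h)=0$. Let $\Omega_i^C$ and $\Omega_i^U$ be the subsets of kernels containing $K_C$ and $K_U$. By (i) and the equality $K_JK_U=\Pi$, the kernel of every surjective lift that factors through $\pi_1(U)$ lies in $\Omega_i^U$.

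\begin{lemma}\label{count}
For large $g$, we have $|\Omega_i|\gg|N_i|^{2g}$ and $|\Omega_i^C|+|\Omega_i^U|\ll|N_i|^g$.
\end{lemma}

\begin{proof}
The groups $\pi_1(C)$ and $\pi_1(U)$ have $g+O(1)$ generators, which gives the upper bound.

The map $f$ is trivial on the handles added by stabilization, and $\pi_1(U)$ is free. So at some genus $g_0$ there is a surjective lift $h_0$ to $E_i$ that factors through $\pi_1(U)$. For $g=g_0+t$, write $\Sigma=\Sigma_{g_0}\#\Sigma_t$. Let $h_1\colon\pi_1(\Sigma_t)\to N_i$ have $h_{1*}[\Sigma_t]=0$ in $H_2(N_i,\Z)$. Pinching the connected sum circle, we combine $h_0$ and $h_1$ into a lift $h$. It has $h(K_J)=E_i$ because $h_0$ has the corresponding property. Its class $c(h)$ is the sum of $c(h_0)$ and the image of $h_{1*}[\Sigma_t]$, so it is zero.

To count the $h_1$, let $\widetilde N_i$ be the universal central extension of $N_i$. It is finite and perfect, so for some $w$ each of its elements is a product of $w$ commutators. Choose arbitrary images in $N_i$ for the first $2(t-w)$ standard generators, and lift them to $\widetilde N_i$. We can choose the last $2w$ images so that the surface relation holds in $\widetilde N_i$. Since $H_2(\widetilde N_i,\Z)=0$, this gives at least $|N_i|^{2(t-w)}$ choices of $h_1$. At most $|\Aut(E_i)|$ surjective lifts have a given kernel, so the lower bound follows.
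\end{proof}

Let $\Gamma$ be the group of $\phi\in\Mod(J)$ that satisfy $f\phi=f$ and preserve each $\Omega_i$.

\begin{lemma}\label{alternating}
For large $g$, the image $\overline\Gamma$ of $\Gamma$ in $\prod_i\Sym(\Omega_i)$ contains $\prod_i\Alt(\Omega_i)$.
\end{lemma}

\begin{proof}
Choose an ordered list of six distinct elements in each $\Omega_i$. We first show that $\Gamma$ is transitive on such choices. Call the chosen kernels $R_1,\dots,R_r$; they are all distinct, since no two $E_i$ are isomorphic over $G$. Represent them by lifts $h_1,\dots,h_r$ as in the definition of the $\Omega_i$. Together these give a lift $h\colon\Pi\to H$, where $H$ is the fiber product over $G$ of six copies of each $E_i$. The group $H$ does not depend on $g$.

Each $R/R_j$ is a perfect chief factor of $\Pi$, so $R_l$ maps onto it for every $l\neq j$. Since $K_J$ maps onto $\Pi/R_j$, the iterated commutator of $K_J$ with all the $R_l$ for $l\neq j$ also maps onto $R/R_j$. This commutator lies in $K_J\cap\bigcap_{l\neq j}R_l$. Hence $h(K_J)$ contains every factor of $\ker(H\to G)$, and so equals $H$. By (i) and (ii), $h$ is admissible.

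If $h'$ comes from a second choice, Proposition \ref{transitive} gives $\phi\in\Mod(J)$ with $h\phi=h'$. Then $f\phi=f$. For each $i$, the constant in (iii) is zero, since $\phi$ takes one lift to $E_i$ with $c=0$ to another. As $\phi$ preserves $K_J$, it lies in $\Gamma$. This proves the transitivity.

In particular $\Gamma$ is $6$-transitive on $\Omega_i$, so its image there contains $\Alt(\Omega_i)$ \cite{Cameron}. Thus the commutator subgroup $\overline\Gamma'$ is a subdirect product of the simple groups $\Alt(\Omega_i)$. If it is not the full product, then by Goursat's lemma its projection to some pair of factors is the graph of an isomorphism $\Alt(\Omega_i)\to\Alt(\Omega_j)$. As the sets have more than six elements, the isomorphism comes from a bijection $\Omega_i\to\Omega_j$. Then $\overline\Gamma'$ has two orbits of different sizes on $\Omega_i\times\Omega_j$, namely the graph of the bijection and its complement. This is impossible, because $\overline\Gamma'$ is normal in $\overline\Gamma$, which is transitive on $\Omega_i\times\Omega_j$.
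\end{proof}

\subsection{Proof of Proposition \ref{nonabelian}}

\begin{proof}
Let $\Gamma_0\subseteq\Gamma$ be the normal subgroup of elements that lie in $\ker\theta$ and act trivially on $\Pi/[R,R]R^n$. The latter group has $2g$ generators and order at most $|G|n^{2g|G|}$. Therefore
\[[\Gamma:\Gamma_0]\leq|H_3(G,\Z)|\bigl(|G|n^{2g|G|}\bigr)^{2g}=e^{O(g^2)}.\]
By Lemma \ref{count}, this is less than each $|\Alt(\Omega_i)|$ when $g$ is large. By Lemma \ref{alternating}, the image of $\Gamma_0$ then meets each $\Alt(\Omega_i)$ in a nontrivial normal subgroup. So it contains $\prod_i\Alt(\Omega_i)$.

Lemma \ref{count} also gives $|\Omega_i^C|+|\Omega_i^U|+2\leq|\Omega_i|$ for large $g$. Hence there is $\phi\in\Gamma_0$ such that $\phi(\Omega_i^U)\cap\Omega_i^C=\emptyset$ for all $i$. Put $M'=M_\phi$. By Lemma \ref{reglue}, it is a model $n$-equivalent to $M$, and it is a link exterior if $M$ is.

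A surjective lift $\pi_1(M')\to E_i$ would give a surjective lift $h\colon\Pi\to E_i$ killing $K_C$ and $\phi(K_U)$. Then $h\phi$ kills $K_U$, so $\ker h\in\phi(\Omega_i^U)\subseteq\Omega_i$. But $\ker h$ contains $K_C$, so it also lies in $\Omega_i^C$. This contradicts the choice of $\phi$.
\end{proof}

\section{Closures and examples}\label{s-existence}

\subsection{Manifolds with boundary and links}

\begin{proof}[Proof of Theorems \ref{closure} and \ref{links}]
Put $G_m=X^{(m)}$. These groups are cofinal among the finite quotients of $X$.

Suppose that $X$ lies in the closure. Consider the orientations of $G_m$ that have a model $(M,f)$ for which $f$ induces an isomorphism $\pi_1(M)^{(m)}\cong G_m$. They form a nonempty set, which is finite because any two orientations differ by an element of $H_3(G_m,\Z)$. These sets form an inverse system. Let $\tau$ be an element of the inverse limit.

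Fix $V$, and if applicable a lift $\rho$ and a nonzero $\alpha\in H^2(X,V)$. The class $\alpha$ comes from an extension $E$ by $V$ of a finite quotient $F$ of $X$. Take $m$ at least as large as the orders of $V\rtimes\Aut(V)$, $\ASp(V)$, and $E$, and take a model $M$ as above for the orientation $\tau$ of $G_m$. Every homomorphism from $X$ or $\pi_1(M)$ to a group of order at most $m$ factors through $G_m$. So $V$, $\rho$, and $\alpha$ come from $G_m$, and the groups $X$, $G_m$, and $\pi_1(M)$ have the same $H^1$ with coefficients in $V$ and in $V^\vee$. Also, $\alpha$ is nonzero on $\pi_1(M)$, since a lift of $\pi_1(M)\to F$ to $E$ would give a lift of $X\to F$. Proposition \ref{necessary} and two applications of Lemma \ref{lifts}(c) now give (1), (2), and (3) for $X$. If $X$ is a limit of groups of link exteriors, then the $\iota_j(\mu_j)$ normally generate each $G_m$, so they topologically normally generate $X$.

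Conversely, suppose that $(X,\tau)$ satisfies the conditions, and fix $m$. Let $\cV$ consist of the irreducible representations of $G_m$ with at most $m$ elements. The groups $H^1(X,V)$ are finite, because $X$ has finitely many homomorphisms to $V\rtimes G_m$. So there is a finite quotient $G$ of $X$, lying over $G_m$, such that for every $V\in\cV$:
\begin{itemize}
\item $H^1(G,V)=H^1(X,V)$;
\item each class in $H^2(G_m,V)$ that vanishes on $X$ vanishes on $G$.
\end{itemize}
Let $W_V$ be the image of $H^2(G_m,V)$ in $H^2(G,V)$. These subspaces inject into the cohomology of $X$, and they contain the required classes $o_V$. Let the $E_i$ be the minimal extensions of $G$ with non-abelian kernel of order at most $m$. By Lemma \ref{lifts}(c), the conditions of Theorem \ref{main} hold. It gives a model $(M,f)$ with no surjective lift to a forbidden extension. Under the hypothesis of Theorem \ref{links}, we may take $M$ to be a link exterior.

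It remains to show that the surjection $\pi_1(M)^{(m)}\to G_m$ is injective. If it is not, then it factors through a surjection onto a minimal extension $E\to G_m$, with $E$ level-$m$. The kernel $N$ of this extension has order at most $m$. Since $G^{(m)}=G_m$, the map $\pi_1(M)\to E$ does not factor through $G$. So the image of $\ker f$ is a nontrivial normal subgroup of $E$ contained in $N$, and hence equals $N$. Then $\pi_1(M)\to E\times_{G_m}G$ is a surjective lift of $f$ to a forbidden extension, a contradiction.
\end{proof}

\subsection{Surgery on links with few components}

Theorem \ref{surgery} will follow from a statement about a single manifold.

\begin{prop}\label{surgery-finite}
Let $M$ be a closed connected oriented $3$-manifold. Let $m,k\geq1$, and suppose that $\dim H_1(M,\F_p)\leq k$ for every prime $p\leq m$. Then there is an integral surgery $M'$ on a $k$-component link in $S^3$ with
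\[\pi_1(M')^{(m)}\cong\pi_1(M)^{(m)}.\]
If $H_1(M,\F_p)=0$ for every prime $p\leq m$, then there is such an isomorphism with $M'$ the $+1$ surgery on a knot.
\end{prop}

\begin{proof}
Put $G=\pi_1(M)^{(m)}$ and $n=m!$. Then $G^{ab}$ has $k$ generators. It follows that $G$ is normally generated by $k$ elements (see \cite{Kutzko}). Indeed, the quotient of $G$ by the intersection of its maximal normal subgroups is a product of an abelian group and non-abelian simple groups. Take $k$ elements whose projections generate the abelian factor, the first being nontrivial in every non-abelian factor. No maximal normal subgroup contains them all.

Represent these elements by the components of a link in $M$, with exterior $Z$. Let $\nu_j$ be the meridians of this link, and let $\mu_j$ be longitudes. The $\mu_j$ will become the meridians of our link in $S^3$. For any choice of the longitudes, their images normally generate $G$. We claim that they can be chosen to form a basis of $H_1(Z,\F_p)$ for every prime $p\leq m$.

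Fix $p$. The link generates $H_1(M,\F_p)$, since that group is a quotient of $G$. So $H_1(\partial Z,\F_p)\to H_1(Z,\F_p)$ is onto. Its kernel $\Lambda$ is Lagrangian, so the target has dimension $k$. Choose $I$ such that the $\nu_j$ with $j\in I$ give a basis for the span of all the $\nu_j$ in $H_1(Z,\F_p)$. Consider a linear combination of the $\nu_j$ with $j\in I$ and the $\mu_j$ with $j\notin I$ that lies in $\Lambda$. It is orthogonal to $\Lambda$ and to the $\nu_j$ with $j\in I$, hence to every $\nu_j$. So it involves no $\mu_j$, and is therefore zero. Thus these $k$ elements form a basis of $H_1(Z,\F_p)$.

It follows that the determinant of the vectors $\mu_j+t_j\nu_j$ is a nonzero polynomial in the $t_j$. It has degree at most $1$ in each variable, so it is nonzero at some point of $\F_p^k$. The Chinese remainder theorem now proves the claim.

Take $S=\partial Z$, and orient $G$ by the image of $[Z]$, so that $Z$ is a model. By the claim, Proposition \ref{sphere} applies. Follow it by Proposition \ref{nonabelian}, with the $E_i$ all the minimal extensions of $G$ with non-abelian kernel of order at most $m$. We obtain a link exterior $Z'$ that is $n$-equivalent to $Z$ and has no surjective lift to any $E_i$. Let $M'$ be its filling along the $\nu_j$. This is an integral surgery, because $\nu_j$ meets $\mu_j$ once. The map to $G$ descends to $\pi_1(M')$, and killing the $\nu_j$ in $Q_n(Z')\cong Q_n(Z)$ gives $Q_n(M')\cong Q_n(M)$.

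If $\pi_1(M')^{(m)}\to G$ were not injective, then $\pi_1(M')\to G$ would have a surjective lift to a level-$m$ minimal extension $E$. By construction its kernel is abelian. So $E$ is a quotient of $Q_n(M')$, and hence of $\pi_1(M)$. This contradicts $G=\pi_1(M)^{(m)}$, and proves the first statement.

For the last statement, take $k=1$. Then $H_1(Z,\Z/n)\cong\Z/n$ is generated by $\nu$. Orient $\mu$ so that $(\mu,\nu)$ has the intersection sign of a meridian and longitude on a knot exterior. By adding a multiple of $\nu$ to $\mu$, arrange that $\mu=\nu$ in $H_1(Z,\Z/n)$. This group is a quotient of $Q_n(Z)$, so the relation also holds in $H_1(Z',\Z/n)$. On $\partial Z'$ we have $\nu=r\mu+\lambda$, where $\lambda$ is the Seifert longitude and $r$ is the surgery coefficient. Thus $r\equiv1\pmod n$. The groups of the $r$ surgery and the $+1$ surgery therefore have the same quotients of exponent dividing $n$, and in particular the same level-$m$ quotients.
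\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
A surgery on a $k$-component link has $\dim H_1(M,\F_p)\leq k$ for all $p$. So if $X$ is a limit of the groups of such surgeries, then every $X^{ab}/p$ has dimension at most $k$, and $X^{ab}$ is topologically generated by $k$ elements. The remaining conditions hold by Theorem \ref{closure}.

Conversely, for each $m$, Theorem \ref{closure} gives a closed $M$ with $\pi_1(M)^{(m)}\cong X^{(m)}$. For $p\leq m$ we have $H_1(M,\F_p)\cong X^{ab}/p$. Now apply Proposition \ref{surgery-finite}.
\end{proof}

\subsection{Concrete consequences}

Sawin and Wood \cite[Section 8]{SW} show that the group $Q(8,3,5)$ of order $120$ is a limit of closed $3$-manifold groups, although it is not itself such a group. Its abelianization is $(\Z/2)^2$. So by Theorem \ref{surgery} it is a limit of groups of surgeries on two-component links.

We end with two results on knots. In both, $S$ is a torus with basis $\mu,\lambda$, the map to the finite group kills $\lambda$, and $\tau$ is the class of the solid torus in which $\lambda$ bounds a disk.

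\begin{cor}\label{simple}
Let $T_1,\dots,T_r$ be pairwise non-isomorphic non-abelian finite simple groups, and let $a_1,\dots,a_r\geq0$ be integers. There is a knot in $S^3$ whose group has, for each $i$, exactly $a_i$ normal subgroups with quotient $T_i$.
\end{cor}

\begin{proof}
Let $G=\prod_iT_i^{a_i}$, and send $\mu$ to an element with every coordinate nontrivial. Apply Theorem \ref{main} with $\cV=\emptyset$ and $E_i=G\times T_i$. Every surjection from the resulting knot group to $T_i$ factors through $G$, and $G$ has exactly $a_i$ normal subgroups with quotient $T_i$.
\end{proof}

Suppose that a knot group maps onto $G$, with the meridian going to $x$ and the peripheral subgroup going onto $\langle x\rangle$. For an irreducible representation $V$ of $G$, condition (1) for the exterior $M$ and the exact sequence of the pair give
\begin{equation}\label{forced}
h^1(M,V)=h^0(M,V)+h^1(M,S;V^\vee)\geq h^0(S,V^\vee)=\dim V^x.
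\end{equation}
So there is a surjective lift to $V\rtimes G$ whenever $\dim V^x>h^1(G,V)$. The case $G=S_3$, $V=\F_2^2$ is Perko's theorem. In odd characteristic prime to $|G|$, no other lifts of this kind are forced.

\begin{cor}
Let $G$ be a finite group normally generated by $x$, and let $\mathcal P$ be a finite set of odd primes not dividing $|G|$. There are a knot in $S^3$ and a surjection $f$ from its group to $G$, taking the meridian to $x$ and the peripheral subgroup onto $\langle x\rangle$, with the following property. For an irreducible representation $V$ of $G$ with characteristic in $\mathcal P$, the map $f$ has a surjective lift to $V\rtimes G$ if and only if $V^x\neq0$.
\end{cor}

\begin{proof}
Let $n$ be the product of the primes in $\mathcal P$. Put $G'=G\times\Z/n$, and send $\mu$ to the normal generator $(x,1)$. Let $\cV$ consist of the trivial representations $\F_p$ for $p\in\mathcal P$, and the irreducible representations $V$ of $G$ with characteristic in $\mathcal P$ and $V^x=0$. Take $W_V=0$.

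For a trivial representation, the left side of (1) is $1-1+0-0=0$. For the other members of $\cV$, all the cohomology of $G'$, of $S$, and of the solid torus vanishes. So (1) holds, and (3) holds with the solid torus as cap, which suffices by Lemma \ref{excess}. Theorem \ref{main} gives a knot exterior $M$ with $H^1(M,V)=0$ for these $V$, so there is no surjective lift to $V\rtimes G$. If $V^x\neq0$, then there is one by \eqref{forced}, since $H^1(G,V)=0$.
\end{proof}

\section{Further directions}\label{s-further}

{\bf Non-orientable manifolds.} We have treated only oriented manifolds. An extension would need a parity theorem twisted by the orientation character, and a version of Section \ref{s-nonabelian} for non-orientable Heegaard surfaces.

{\bf Distributions.} Our method determines closures, and does not extend the limiting distribution of \cite[Theorem 1.2]{SW}. Is the set in Theorem \ref{links} the support of a limiting distribution for a natural model of random links?

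{\bf Algorithms.} The criterion in Theorem \ref{main} is a finite computation. As in the closed case, this does not give an algorithm for deciding whether a list of quotients and non-quotients occurs, since infinitely many groups $G$ might have to be tested.

\begin{thebibliography}{99}

\bibitem{Cameron} P. J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. 13 (1981), 1--22.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{CL} D. Cooper and D. D. Long, \emph{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. 101 (2000), 143--148.

\bibitem{DLM} A. Daemi, X. Liu, and M. Miller Eismeier, \emph{Instantons, indefinite $4$-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006), 457--521.

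\bibitem{GR} S. Garoufalidis and L. Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and $S$-equivalence}, Topology 43 (2004), 1183--1210.

\bibitem{GA} F. Gonz\'alez-Acu\~na, \emph{Homomorphs of knot groups}, Ann. of Math. (2) 102 (1975), 373--377.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{GH} S. Gurevich and R. Hadani, \emph{The Weil representation in characteristic two}, Adv. Math. 230 (2012), 894--926.

\bibitem{Hartley} R. Hartley, \emph{Lifting group homomorphisms}, Pacific J. Math. 105 (1983), 311--320.

\bibitem{JL} D. Johnson and C. Livingston, \emph{Peripherally specified homomorphs of knot groups}, Trans. Amer. Math. Soc. 311 (1989), 135--146.

\bibitem{KY} S. Kojima and M. Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979), 213--228.

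\bibitem{KS1} G. Kuperberg and E. Samperton, \emph{Computational complexity and $3$-manifolds and zombies}, Geom. Topol. 22 (2018), 3623--3670.

\bibitem{KS2} G. Kuperberg and E. Samperton, \emph{Coloring invariants of knots and links are often intractable}, Algebr. Geom. Topol. 21 (2021), 1479--1510.

\bibitem{KL} V. Kurlin and D. Lines, \emph{Peripherally specified homomorphs of link groups}, J. Knot Theory Ramifications 16 (2007), 719--740.

\bibitem{Kutzko} P. Kutzko, \emph{On groups of finite weight}, Proc. Amer. Math. Soc. 55 (1976), 279--280.

\bibitem{Levine} J. Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965), 135--141.

\bibitem{Livingston} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985), 249--255.

\bibitem{PS} C. Pagano and M. Shusterman, \emph{High rank and multiplicity in random and perfect profinite groups}, arXiv:2609.30200.

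\bibitem{Pardon} W. Pardon, \emph{Mod $2$ semi-characteristics and the converse to a theorem of Milnor}, Math. Z. 171 (1980), 247--268.

\bibitem{Perko} K. A. Perko, Jr., \emph{Octahedral knot covers}, in Knots, groups, and $3$-manifolds, Ann. of Math. Studies 84, Princeton University Press, 1975, 47--50.

\bibitem{SW} W. Sawin and M. M. Wood, \emph{Finite quotients of $3$-manifold groups}, Invent. Math. 237 (2024), 349--440; arXiv:2203.01140.

\bibitem{Waldhausen} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology 7 (1968), 195--203.

\end{thebibliography}

\end{document}
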